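\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact $W$ boson mass relations in gauged $U(1)$ extensions\\
and an alternative to the leptophobic $U(1)_R$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine at tree level which combinations of the $W$ boson mass and the $Z$ couplings can be produced by $Z$--$Z'$ mixing, for any number of $U(1)$ factors with any charges, masses and kinetic mixings.
The answer is one exact relation.
It shows that $m_W$ can be raised above its standard value $m_{W0}$ with every fermionic $Z$ coupling unchanged, but only if the new bosons have mean squared mass $m_W^2+m_{W0}^2\simeq(114~{\rm GeV})^2$.
If the charged leptons have gauge invariant Yukawa couplings to a single Higgs doublet, their $Z$ couplings and that of the neutrino fix $m_W/m_Z$ exactly.
For family universal charges, $Z$-pole data then limit the shift to 40~MeV at 95\% CL, independently of the $Z'$ spectrum.
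For heavy $Z'$ bosons that give the CDF~II mass, we derive the bound $\chi^2\geq3.1$ on four $Z$-pole observables.
The leptophobic $U(1)_R$ model gives $\chi^2=12.0$.
We construct an anomaly-free model that gives $\chi^2=4.4$ and has no mixing between standard and exotic fermions.
\end{abstract}
\maketitle

\section{Introduction}

The $W$ boson mass is among the most sensitive probes of physics beyond the standard model (SM).
The CDF~II result~\cite{CDF}, the 2026 average of the other experiments, and the SM prediction~\cite{Gfitter} are
\begin{align}
m_W^{\rm CDF}&=(80.4335\pm0.0094)\ {\rm GeV},\nonumber\\
m_W^{\rm ave}&=(80.3625\pm0.0077)\ {\rm GeV},\label{eq:data}\\
m_W^{\rm SM}&=(80.3558\pm0.0061)\ {\rm GeV}.\nonumber
\end{align}
The average agrees with the SM, and no change in the true mass can reconcile it with CDF.
It is therefore useful to know, without using either measurement, how large a shift a given mechanism allows.

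A simple mechanism is the mixing of the $Z$ with a new gauge boson $Z'$.
Nagao, Nomura and Okada~\cite{NNO} realized it with a $U(1)_R$ symmetry.
They argued from LHC bounds on the $W$ and $Y$ oblique parameters that the symmetry should be leptophobic, and generated the charged lepton masses through extra fermions.
Strumia~\cite{Strumia} scanned the charges of one heavy $Z'$, building on Ref.~\cite{CCMS}.
He found the best fit when only the Higgs is charged, and an acceptable one for a combination of hypercharge and $B-L$.
Kinetic mixing and lighter bosons have been studied model by model~\cite{Zeng,Cai,Harigaya,Yang,DELLM}.
In particular, Refs.~\cite{Zeng,DELLM} found numerically that a boson of mass ${\cal O}(100)$~GeV can accommodate CDF.

Some general results are also known.
The relation between the mixing angle and the gauge boson masses is standard~\cite{Langacker}, and it can be viewed as one of the unitarity sum rules~\cite{GHW,BHS}.
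At dimension six, $SU(2)_L$ invariance ties the shift of $m_W$ to vertex corrections~\cite{EFS}.
We use both ideas.

In this letter we eliminate all model parameters and obtain relations among observables, valid to all orders in the mixing and for any number of $Z'$ bosons.
We also show that no further relation holds in general.
The conclusions of Ref.~\cite{NNO} are then strengthened in two directions.
First, the obstruction found there for one model extends to every one-doublet model with ordinary lepton Yukawa couplings, and needs no LHC input.
Second, leptophobia is neither the only nor the best way around it.
We give an exact solution that leaves the $Z$ pole untouched, and a heavy $Z'$ model whose fit is close to the best possible.

In Sec.~II we derive the relations and present the models.
In Sec.~III we compare them with data.
Sec.~IV contains our conclusions.

\section{Model setup and exact relations}

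We consider $SU(3)_C\times SU(2)_L\times U(1)^{n+1}$ with an arbitrary positive kinetic matrix, broken to $SU(3)_C\times U(1)_{\rm em}$ by vacuum expectation values (VEVs) of $SU(2)_L$ doublets and singlets.
We work at tree level.
The lepton charges are taken diagonal in the mass basis, and mixing of SM fermions with fermions of different weak isospin is neglected.
Muon decay is then mediated by the $W$ alone.
With $\langle H_k\rangle=(0,v_k/\sqrt2)^T$ we have
\begin{equation}
v^2\equiv\sum_kv_k^2=\frac1{\sqrt2G_F},\qquad m_W=\frac{gv}2,\qquad
A\equiv\frac{e^2v^2}{4}=\frac{\pi\alpha}{\sqrt2G_F}.
\end{equation}
The inputs are $\alpha$, $G_F$ and $m_Z$.
The SM value $m_{W0}$ is the larger root of
\begin{equation}
m_{W0}^2=A+m_{W0}^4/m_Z^2 .\label{eq:SM}
\end{equation}

\subsection{Gauge boson masses and couplings}

After the kinetic terms are made canonical, the neutral gauge fields span a Euclidean space of dimension $n+2$.
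Let $\bm w$ and $\bm a$ be the unit vectors along $W^3$ and the photon.
Each field $f$ has a coupling vector $\bm c_f$, such that it couples to the boson along a unit vector $\bm z$ with strength $\bm z\cdot\bm c_f$.
We have $\bm w\cdot\bm c_f=gT_3$ and $\bm a\cdot\bm c_f=eQ$.
The two members of a doublet have equal $U(1)$ charges, so their coupling vectors differ by $g\bm w$.
Hence $\bm a\cdot\bm w=e/g\equiv s$.

Write $\bm w=s\bm a+c\bm z_0$, where $c=\sqrt{1-s^2}$ and $\bm z_0$ is a unit vector orthogonal to $\bm a$.
Then
\begin{equation}
\bm c_f=eQ\,\bm a+\frac gc\,(T_3-s^2Q)\,\bm z_0+\bm x_f,\qquad s^2=\frac A{m_W^2}.\label{eq:cf}
\end{equation}
Here $\bm x_f$ is orthogonal to $\bm a$ and $\bm z_0$, and is common to an $SU(2)_L$ multiplet.
It contains the new charges and all effects of kinetic mixing.

Let $\bm h_k$ be the coupling vector of the neutral component of $H_k$, so that $\bm w\cdot\bm h_k=-g/2$.
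The neutral mass matrix is
\begin{equation}
{\cal M}^2=\sum_kv_k^2\,\bm h_k\bm h_k^T+{\cal S},
\end{equation}
where the singlet contribution satisfies ${\cal S}\geq0$ and ${\cal S}\bm w=0$.
It follows that
\begin{equation}
{\cal M}^2\bm w=-\frac g2\sum_kv_k^2\bm h_k,\qquad \bm w\cdot{\cal M}^2\bm w=m_W^2.\label{eq:Mw}
\end{equation}

Let $\bm z$ be the eigenvector of the observed $Z$.
We normalize its couplings as $g_f=(v/2m_Z)\,\bm z\cdot\bm c_f$, which reduces to $T_3-s^2Q$ in the SM.
Writing $g_\nu,g_L,g_R$ for $\nu_L,e_L,e_R$, we define the observables
\begin{equation}
D=g_\nu-g_L,\qquad \sqrt\rho=2(g_R-g_L),\qquad s^2_{\rm eff}=g_R/\sqrt\rho .\label{eq:obs}
\end{equation}
Since $\bm c_\nu-\bm c_{e_L}=g\bm w$,
\begin{equation}
D=\frac{m_W}{m_Z}\,\bm z\cdot\bm w .\label{eq:D}
\end{equation}
The same difference $D$ is found in every quark and lepton doublet.
We choose the sign of $\bm z$ so that $D>0$.
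The SM value is $D_0=m_{W0}^2/m_Z^2$.

\subsection{$W$ boson mass for arbitrary charges}

Assign to each eigenvector $\bm z_i$, of mass $m_i$, the weight $r_i=m_W^2(\bm z_i\cdot\bm w)^2\geq0$.
Completeness and Eq.~\eqref{eq:Mw} give $\sum_ir_i=m_W^2$ and $\sum_ir_im_i^2=m_W^4$.
For one $Z'$ these combine into the relation $\rho'=1$ of Ref.~\cite{BHS}.

The weights of both known bosons are measurable: $r_\gamma=A$, and $r_Z=m_Z^2D^2$ by Eq.~\eqref{eq:D}.
Denoting the sum over the new bosons by a prime, we obtain
\begin{equation}
{\sum_i}'r_i=m_W^2-A-m_Z^2D^2\geq0,\qquad
{\sum_i}'r_im_i^2=m_W^4-m_Z^4D^2\geq0.\label{eq:sums}
\end{equation}
If these sums vanish, Eq.~\eqref{eq:SM} is recovered.
Otherwise the weighted mean squared mass of the new bosons is an observable,
\begin{equation}
\overline m^2\equiv\frac{\sum_i'r_im_i^2}{\sum_i'r_i}=\frac{m_W^4-m_Z^4D^2}{m_W^2-A-m_Z^2D^2}.\label{eq:mbar}
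\end{equation}
The lightest new boson is no heavier than $\overline m$, and for $n=1$ its mass equals $\overline m$.

The numerator and the denominator of Eq.~\eqref{eq:mbar} both vanish at $(m_{W0},D_0)$.
Subtracting these two identities gives our main relation,
\begin{equation}
\boxed{\;(\overline m^2-m_W^2-m_{W0}^2)\,(m_W^2-m_{W0}^2)=(\overline m^2-m_Z^2)\,m_Z^2\,(D^2-D_0^2).\;}\label{eq:master}
\end{equation}
It contains no charge, gauge coupling or mixing angle.

Suppose that $m_W\neq m_{W0}$ and that all new bosons have mass at least $\mu$, with $\mu^2>m_W^2+m_{W0}^2$.
Since $m_W^2+m_{W0}^2>m_Z^2$, Eq.~\eqref{eq:master} implies
\begin{equation}
1<\frac{m_W^2-m_{W0}^2}{m_Z^2(D^2-D_0^2)}\leq\frac{\mu^2-m_Z^2}{\mu^2-m_W^2-m_{W0}^2}.\label{eq:gap}
\end{equation}
The right side is $1.17$ for $\mu=200$~GeV and $1.02$ for $\mu=500$~GeV.
For $\mu\to\infty$ we recover the dimension-six relation $\delta m_W/m_W=\delta D$~\cite{EFS}.

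We now show that these conditions are also sufficient.
Choose any $m_W$ and any couplings $g_f$ with a common $D>0$, such that both inequalities in Eq.~\eqref{eq:sums} are strict.
Take $n=1$, with $\bm e$ the unit vector orthogonal to $\bm a$ and $\bm z_0$, and define
\begin{equation}
\cos^2\xi=\frac{m_Z^2D^2}{m_W^2-A},\qquad
x_f\sin\xi=\frac{2m_Z}v\,g_f-\frac gc\,(T_3-s^2Q)\cos\xi .\label{eq:converse}
\end{equation}
The first equation says $gc\cos\xi=2m_ZD/v$.
Hence $x_f$ is the same for both members of each doublet, and is an admissible $U(1)$ coupling.
The boson along $\bm z=\cos\xi\,\bm z_0+\sin\xi\,\bm e$ has the chosen couplings.

Give this boson the mass $m_Z$, and give the orthogonal one the mass $\overline m$ of Eq.~\eqref{eq:mbar}.
The $\bm z_0\bm z_0$ entry of the resulting positive $2\times2$ matrix is
\begin{equation}
m_Z^2\cos^2\xi+\overline m^2\sin^2\xi=\frac{m_W^4}{m_W^2-A}=\frac{m_W^2}{c^2}\equiv m_0^2,
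\end{equation}
as a doublet VEV requires.
A doublet with coupling $x_H$ gives the off-diagonal entry $-m_0vx_H$, which fixes
\begin{equation}
x_H=\frac{(\overline m^2-m_Z^2)\sin\xi\cos\xi}{m_0v}.\label{eq:xH}
\end{equation}
The remainder of the $\bm e\bm e$ entry is $m_Z^2\overline m^2/m_0^2>0$, and a singlet VEV supplies it.
Thus Eq.~\eqref{eq:sums} and the universality of $D$ are the only restrictions that come from the gauge sector.
Anomaly cancellation and fermion masses are separate requirements, which we verify in each model below.

\subsection{$W$ boson mass shift with standard $Z$ couplings}\label{sec:blind}

Suppose that $m_W>m_{W0}$ while every $g_f$ has its SM value.
Then $D=D_0$, and Eq.~\eqref{eq:master} requires
\begin{equation}
\overline m^2=m_W^2+m_{W0}^2 .\label{eq:blind}
\end{equation}
Such a shift, which acts as a pure $U$ parameter~\cite{PT}, is therefore impossible if all new bosons are heavier than about 114~GeV.

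At the mass of Eq.~\eqref{eq:blind} it does occur.
Put $s_0^2=1-D_0$ and insert $g_f=D_0T_3-s_0^2Y$ into Eq.~\eqref{eq:converse}.
The $T_3$ terms cancel.
Using $\cos^2\xi=(s^2/c^2)(D_0/s_0^2)$ we find
\begin{equation}
\sin^2\xi=\frac{m_W^2-m_{W0}^2}{m_W^2-A},\qquad x_f=\eta Y,\qquad \eta=-\frac{2m_Z}v\,s_0^2\sin\xi .\label{eq:blindsol}
\end{equation}
A coupling proportional to $Y$ is produced by kinetic mixing alone, so no fermion needs a new charge.

The solution is thus realized in the dark $Z$ model~\cite{DLM}, which is renormalizable and anomaly-free.
In that model a doublet $H_2$ without dark charge has all the Yukawa couplings, while a doublet $H_1$ and a singlet carry dark charge.
The dark gauge coupling is chosen so that the VEV-weighted mean of $x_{H_1}$ and $x_{H_2}=\eta/2$ equals Eq.~\eqref{eq:xH}.
For the CDF mass,
\begin{equation}
m_{Z'}=113.7\ {\rm GeV},\qquad \xi\simeq0.050,\qquad\eta\simeq-0.009,\qquad x_H\simeq0.010 .
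\end{equation}
With $v_1=v_2$ the doublets contribute only about $20~{\rm GeV}^2$ to the $\bm e\bm e$ entry, so the required singlet contribution is positive.

This solution lies in the mass region favored in Refs.~\cite{Zeng,DELLM}.
To our knowledge, neither its exact form nor the necessity of Eq.~\eqref{eq:blind} has been noted before.
Such a light $Z'$ is exposed to direct searches, and we do not claim that it survives them.

\subsection{Gauge invariant lepton Yukawa couplings}

Now let there be one doublet $H$, or several with equal charges, and let $\bar L_LHe_R$ be gauge invariant.
Then $\bm c_{e_L}-\bm c_{e_R}=\bm h$.
Multiplying the first relation in Eq.~\eqref{eq:Mw} by $\bm z$ gives
\begin{equation}
m_Z^2\,\bm z\cdot\bm w=\frac{gv^2}2\,\bm z\cdot(\bm c_{e_R}-\bm c_{e_L}).
\end{equation}
With $g\bm w=\bm c_\nu-\bm c_{e_L}$ this becomes
\begin{equation}
\boxed{\;\frac{m_W^2}{m_Z^2}=\frac{g_\nu-g_L}{2(g_R-g_L)}=\frac12-s^2_{\rm eff}+\frac{g_\nu}{\sqrt\rho}.\;}\label{eq:ratio}
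\end{equation}
This holds for each lepton flavor and any $Z'$ spectrum, and it involves neither $\alpha$ nor $G_F$.
Inserting $D=\sqrt\rho\,m_W^2/m_Z^2$ into Eq.~\eqref{eq:sums} gives two exact inequalities,
\begin{equation}
\rho\leq1,\qquad m_W^2\leq\frac{m_Z^2}{2\rho}\left(1+\sqrt{1-\frac{4\rho A}{m_Z^2}}\right).\label{eq:rho}
\end{equation}
A heavier $W$ therefore requires a smaller axial coupling, whereas a positive $T$ parameter increases it.
In the convention of Refs.~\cite{Strumia,Yang}, $S$ and $T$ vanish for this class, but the $W$ mass is still shifted.

There is no further purely leptonic restriction.
If the couplings chosen in Eq.~\eqref{eq:converse} obey Eq.~\eqref{eq:ratio}, reversing the steps above gives $x_{L_L}-x_{e_R}=x_H$.
Such couplings are a combination of $Y$ and $B-L$, which is anomaly-free with three right-handed neutrinos.

Suppose in addition that the quark Yukawa couplings are invariant, the charges are family universal, and no new fermion contributes to the $[SU(2)_L]^2U(1)$ anomalies.
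We call this class minimal.
It contains the original $U(1)_R$, the dark photon and $B-L$ with kinetic mixing.
The vector $\bm x_f-2Y\bm x_H$ then takes one value for all quarks and one for all leptons.
The anomaly condition $3\bm x_{Q_L}+\bm x_{L_L}=0$ makes it $(B-L)\bm b$ for some $\bm b$, as is well known~\cite{ADH}.
Hence
\begin{equation}
\bm c_f=gT_3\bm w+Y(2\bm h+g\bm w)+(B-L)\bm b .
\end{equation}
Projecting on $\bm z$ and using Eq.~\eqref{eq:ratio}, we obtain for all SM fermions
\begin{equation}
g_f=\sqrt\rho\left[T_3-\Big(1-\frac{m_W^2}{m_Z^2}\Big)Q+q\,(B-L)\right],\label{eq:minimal}
\end{equation}
with a single number $q\propto\bm z\cdot\bm b$.

\subsection{Leptophobic and heavy $Z'$ bosons}

If $\bm x_{L_L}=\bm x_{e_R}=0$, Eq.~\eqref{eq:cf} makes the lepton couplings proportional to $T_3-s^2Q$.
Every leptophobic model therefore obeys
\begin{equation}
m_W^2\,s^2_{\rm eff}=A.\label{eq:phobic}
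\end{equation}
This is the exact form of the relation $S=-U$ of Ref.~\cite{DELLM}.
A leptophobic $Z'$ must lower $s^2_{\rm eff}$ in order to raise $m_W$, whatever its mass and quark charges.

To see how this can be avoided, take the new bosons to be heavy.
Let $K$ be the block of ${\cal M}^2$ orthogonal to $\bm a$ and $\bm z_0$, and let $\bar{\bm x}=\sum_kv_k^2\bm x_{H_k}/v^2$.
Define
\begin{equation}
\Delta=v^2\,\bar{\bm x}\cdot K^{-1}\bar{\bm x},\qquad a_f\Delta=v^2\,\bm x_f\cdot K^{-1}\bar{\bm x}.\label{eq:Delta}
\end{equation}
For one $Z'$, $a_f$ is the charge of $f$ divided by the mean Higgs charge.
The off-diagonal block of ${\cal M}^2$ is $-m_0v\bar{\bm x}$.
To first order in $K^{-1}$ we thus have $\bm z=\bm z_0+m_0vK^{-1}\bar{\bm x}$ and $m_Z^2=m_0^2(1-\Delta)$.
From $s^2c^2=A/m_0^2$ we get $\delta s^2=-s^2c^2\Delta/(c^2-s^2)$, and so
\begin{equation}
\frac{\delta m_W}{m_W}=\frac{c^2\Delta}{2(c^2-s^2)},\qquad
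\delta g_f=\frac\Delta2\left[T_3+\frac{s^2}{c^2-s^2}\,Q+a_f\right].\label{eq:heavy}
\end{equation}
For a vector-like lepton charge $a_L=a_e=a$, this gives
\begin{equation}
\delta s^2_{\rm eff}=\frac\Delta2\left(a-\frac{2s^2c^2}{c^2-s^2}\right)\simeq\frac\Delta2\,(a-0.663).
\end{equation}
The choice $a=2/3$ removes the shift in $s^2_{\rm eff}$ almost entirely.
If the quarks are neutral, there is also no quark--lepton contact interaction at this order.

\subsection{A gauged lepton number model}\label{sec:model}

\begin{table}[t]
\begin{tabular}{|c||c|c|c||c|c|c|c|c|c||c|c|c|}\hline\hline
&$L_L^a$&$e_R^a$&$N_R^a$&$\Psi_L$&$E_R$&$\chi_R$&$\Psi_R$&$E_L$&$\chi_L$&$H_1$&$H_2$&$\varphi$\\\hline
$SU(2)_L$&$\bm2$&$\bm1$&$\bm1$&$\bm2$&$\bm1$&$\bm1$&$\bm2$&$\bm1$&$\bm1$&$\bm2$&$\bm2$&$\bm1$\\\hline
$U(1)_Y$&$-\frac12$&$-1$&$0$&$-\frac12$&$-1$&$0$&$-\frac12$&$-1$&$0$&$\frac12$&$\frac12$&$0$\\\hline
$U(1)_L$&$1$&$1$&$1$&$-\frac32$&$-\frac32$&$-\frac32$&$\frac32$&$\frac32$&$\frac32$&$3$&$0$&$3$\\\hline\hline
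\end{tabular}
\caption{Color singlet fields of the $U(1)_L$ model, with $a=1,2,3$. The quarks are neutral under $U(1)_L$.}
\label{tab:charges}
\end{table}

Table~\ref{tab:charges} realizes these charges.
The fermion content is the known one for gauged lepton number~\cite{DFW,STV}, and we add a doublet $H_1$ that carries lepton number.
A lepton family of charge $\ell$ contributes in proportion to $\ell$ to the $[SU(2)_L]^2U(1)_L$ and $[U(1)_Y]^2U(1)_L$ anomalies.
It gives zero for $U(1)_Y[U(1)_L]^2$, $[U(1)_L]^3$ and the gravitational anomaly.
The new fermions form one family and one mirror family, so they are vector-like under the SM.
All anomalies cancel because $3-\frac32-\frac32=0$.

The SM fermions have their usual Yukawa couplings to $H_2$, and the neutrinos are Dirac particles.
The new fermions obtain masses from
\begin{equation}
-{\cal L}=y_\Psi\varphi^*\bar\Psi_L\Psi_R+y_E\varphi\bar E_LE_R+y_\chi\varphi\bar\chi_L\chi_R+{\rm h.c.}
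\end{equation}
Small Yukawa couplings to the doublets let the charged states decay to the lightest neutral one.
Their half-integer charges forbid mixing with SM leptons.
The flavor violation that accompanies the lepton mass generation of Ref.~\cite{NNO} is therefore absent.

A suitable renormalizable potential is
\begin{equation}
{\cal V}=\lambda\Big(|H_1|^2+|H_2|^2-\frac{v^2}2\Big)^2+\lambda_\varphi\Big(|\varphi|^2-\frac{v_\varphi^2}2\Big)^2+\kappa^2\Big|\frac{v_\varphi}{\sqrt2}H_1-\varphi H_2\Big|^2 ,
\end{equation}
with $\lambda,\lambda_\varphi>0$.
It is non-negative.
Up to gauge transformations it vanishes only at $\varphi=v_\varphi/\sqrt2$ and $H_1=H_2=(0,v/2)^T$.
The SM-like Higgs lies in $(H_1+H_2)/\sqrt2$ and has $m_h^2=2\lambda v^2$.
The orthogonal doublet has mass $\kappa v_\varphi$ up to small electroweak corrections, and decouples for $v_\varphi\gg v$.

We set the kinetic mixing to zero at the $Z'$ scale; it is also neglected in Ref.~\cite{NNO}.
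The mean Higgs charge is $3/2$.
With $g_X$ the new gauge coupling,
\begin{equation}
a_L=a_e=\frac23,\qquad a_Q=a_u=a_d=0,\qquad m_{Z'}\simeq3g_Xv_\varphi,\qquad\Delta\simeq\frac{v^2}{4v_\varphi^2}.\label{eq:model}
\end{equation}

\section{Numerical analysis and phenomenological consequences}

We now apply the tree-level relations to deviations from the radiatively corrected SM predictions.
We linearize in these deviations, set $s^2=0.2315$ in the coefficients, and neglect loops of new particles.
We assume family universal charges, and that direct $Z'$ exchange does not distort the measured $Z$ line shape.
All numbers follow by elementary arithmetic from the inputs quoted below.

\subsection{$Z$-pole data}

We use the four quantities
\begin{equation}
\delta_N=\delta\ln\frac{\Gamma_{\rm inv}}{\Gamma_\ell},\qquad
\delta_\ell=\delta\ln\Gamma_\ell,\qquad
\delta_R=\delta\ln R_\ell,\qquad
\delta_s=\delta s^2_{\rm eff},
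\end{equation}
where $R_\ell=\Gamma_{\rm had}/\Gamma_\ell$ refers to massless leptons.
The measurements are~\cite{LEP1,JJ,Gfitter}
\begin{align}
\Gamma_Z&=(2.4955\pm0.0023)\ {\rm GeV},&\sigma^0_{\rm had}&=(41.480\pm0.033)\ {\rm nb},\nonumber\\
R_\ell&=20.767\pm0.025,& s^2_{\rm eff}&=0.23150\pm0.00016 .
\end{align}
We keep the correlations of $\sigma^0_{\rm had}$ with $\Gamma_Z$ and $R_\ell$, which are $-0.30$ and $0.18$~\cite{LEP1}.
These data correspond to $\Gamma_\ell=83.941$~MeV and $N_\nu=2.9963$~\cite{JJ}.

For the SM we take $N_\nu=3$, $\Gamma_\ell=83.98$~MeV and $R_\ell=20.736$ from the partial widths of Ref.~\cite{Dubovyk}, and $s^2_{\rm eff}=0.23149$~\cite{Gfitter}.
We add SM uncertainties of $0.008$ on $R_\ell$ and $5.6\times10^{-5}$ on $s^2_{\rm eff}$~\cite{Gfitter}, treated as uncorrelated.

From $\sigma^0_{\rm had}=12\pi\Gamma_\ell\Gamma_{\rm had}/(m_Z^2\Gamma_Z^2)$ and the sum of the partial widths,
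\begin{equation}
\delta_N=-2.49\,\delta\ln\sigma^0_{\rm had}-0.99\,\delta_R,\qquad
\delta_\ell=\delta\ln\Gamma_Z+\tfrac12\delta\ln\sigma^0_{\rm had}-\tfrac12\delta_R .
\end{equation}
Propagating the experimental errors and then adding the SM ones, we find the measured value and covariance of $(\delta_N,\delta_\ell,\delta_R,\delta_s)$:
\begin{equation}
\bm d=\begin{pmatrix}-1.23\\-0.46\\1.50\\0.01\end{pmatrix}\times10^{-3},\qquad
C=\begin{pmatrix}6.20&0.61&-1.87&0\\0.61&1.07&-0.64&0\\-1.87&-0.64&1.60&0\\0&0&0&0.029\end{pmatrix}\times10^{-6}.\label{eq:cov}
\end{equation}

Each partial width is proportional to the sum of the squared chiral couplings.
With $k=8(1-4s^2)/[1+(1-4s^2)^2]=0.589$, this gives
\begin{align}
&\delta\rho=\delta_\ell+k\delta_s,\qquad 4\,\delta g_\nu=\delta_N+\delta_\ell,\label{eq:dict}\\
&\delta_R+\delta_\ell=1.644\,\delta g_{u_L}-0.734\,\delta g_{u_R}-3.017\,\delta g_{d_L}+0.551\,\delta g_{d_R}.\label{eq:had}
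\end{align}

\subsection{Bounds on the $W$ boson mass}

Let $\delta_W=\delta m_W/m_W$.
We treat four classes of models in turn.

For \emph{heavy bosons with arbitrary charges}, Eq.~\eqref{eq:gap} gives $\delta_W=\delta D$.
Using $g_L=\sqrt\rho\,(s^2_{\rm eff}-\frac12)$ and Eq.~\eqref{eq:dict},
\begin{equation}
\delta_W=0.250\,\delta_N+0.384\,\delta_\ell-0.921\,\delta_s .\label{eq:b0}
\end{equation}

For \emph{leptophobic bosons of any mass}, Eq.~\eqref{eq:phobic} gives
\begin{equation}
\delta_W=-2.16\,\delta_s.\label{eq:bL}
\end{equation}

For \emph{invariant lepton Yukawa couplings}, Eq.~\eqref{eq:ratio} gives $2c^2\delta_W=\frac14\delta_N-(1+\frac k4)\delta_s$, and Eq.~\eqref{eq:rho} gives $\delta_W\leq-c^2\delta\rho/[2(c^2-s^2)]$.
Numerically,
\begin{equation}
\delta_W=0.163\,\delta_N-0.746\,\delta_s,\qquad \delta_W\leq-0.716\,\delta_\ell-0.421\,\delta_s .\label{eq:AB}
\end{equation}
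Any convex combination of the two is a valid bound for all $Z'$ masses.
The weights $0.7$ and $0.3$ nearly minimize the variance, and give
\begin{equation}
\delta_W\leq0.114\,\delta_N-0.215\,\delta_\ell-0.649\,\delta_s .\label{eq:b1}
\end{equation}

For the \emph{minimal class}, put $p=\delta(m_W^2/m_Z^2)=2c^2\delta_W$.
Equations~\eqref{eq:minimal} and \eqref{eq:had} give $\delta_s=-p-q$ and $\delta_R=1.429\,p-0.519\,q+k\delta_s$.
Eliminating $q$ yields $\delta_W=0.334\,\delta_R-0.370\,\delta_s$.
Its average with the equality in Eq.~\eqref{eq:AB} is
\begin{equation}
\delta_W=0.081\,\delta_N+0.167\,\delta_R-0.558\,\delta_s .\label{eq:b2}
\end{equation}

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}\hline\hline
Class&$Z'$ masses&Eq.&$\delta m_W$/MeV&Tension with CDF\\\hline
Arbitrary charges&heavy&\eqref{eq:b0}&$-40\pm67$&$1.7\sigma$\\
Leptophobic&any&\eqref{eq:bL}&$-2\pm30$&$2.5\sigma$\\
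Invariant lepton Yukawa&any&\eqref{eq:b1}&$\leq-4\pm27$&$2.8\sigma$\\
Minimal&any&\eqref{eq:b2}&$12\pm17$&$3.3\sigma$\\\hline\hline
\end{tabular}
\caption{$W$ boson mass shift inferred from the $Z$ pole, for any number of $Z'$ bosons. The last column compares it with $\delta m_W^{\rm CDF}=(78\pm11)$~MeV.}
\label{tab:bounds}
\end{table}

Each right side has the form $\bm u\cdot\bm\delta$, and is measured to be $\bm u\cdot\bm d\pm(\bm u^TC\bm u)^{1/2}$.
The results are listed in Table~\ref{tab:bounds}.
In particular, every one-doublet model with invariant lepton Yukawa couplings satisfies
\begin{equation}
\delta m_W<40\ {\rm MeV}\qquad(95\%\ {\rm CL,\ one\mbox{-}sided}).
\end{equation}
Extra invisible $Z$ decays only add to $\delta_N$, so they cannot relax this limit.
With the present inputs, the combination of $Y$ and $B-L$ accepted in Ref.~\cite{Strumia} is disfavored at $3.3\sigma$, as is every other minimal model.

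The average $s^2_{\rm eff}$ includes hadronic asymmetries.
Quark coupling shifts of order $10^{-3}$ bias it by only about $10^{-5}$, which covers the minimal class and all explicit models in this letter.
If much larger shifts are admitted, the purely leptonic value $0.23113\pm0.00021$~\cite{LEP1} should be used instead.
The first three rows of Table~\ref{tab:bounds} then become $-12\pm67$, $62\pm38$ and $\leq15\pm28$~MeV.

\subsection{Comparison of heavy $Z'$ models}

The central CDF value corresponds to $\delta_W=0.967\times10^{-3}$, or $\Delta=1.35\times10^{-3}$.
We fix this value and define $\chi^2=(\bm\delta-\bm d)^TC^{-1}(\bm\delta-\bm d)$.
Every heavy $Z'$ model obeys Eq.~\eqref{eq:b0}, so the Cauchy--Schwarz inequality gives
\begin{equation}
\chi^2\geq\frac{(\delta_W-\bm u\cdot\bm d)^2}{\bm u^TC\bm u}=\frac{(0.967+0.493)^2}{0.687}=3.1 .\label{eq:floor}
\end{equation}
By the construction in Eq.~\eqref{eq:converse}, there are charges that attain this bound.

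For a given model, Eqs.~\eqref{eq:heavy}, \eqref{eq:dict} and \eqref{eq:had} give
\begin{align}
\delta_s&=(-0.331+0.232\,a_L+0.268\,a_e)\Delta,\nonumber\\
\delta_\ell&=(1+2a_e-2a_L)\Delta-k\delta_s,\nonumber\\
\delta_N&=(1+2a_L)\Delta-\delta_\ell,\\
\delta_R&=(1.473-0.686\,a_Q-0.367\,a_u+0.275\,a_d)\Delta-\delta_\ell .\nonumber
\end{align}
Table~\ref{tab:chi} compares four models.
The $U(1)_L$ model improves on the leptophobic $U(1)_R$ model by $7.6$ units of $\chi^2$, and on the Higgs-only $Z'$ by $6.8$.
No heavy abelian model can improve on it by more than $1.3$.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}\hline\hline
Model&$(a_L,a_e,a_Q,a_u,a_d)$&$(\delta_N,\delta_\ell,\delta_R,\delta_s)/\Delta$&$\chi^2$\\\hline
Original $U(1)_R$&$(0,-1,0,1,-1)$&$(1.65,\,-0.65,\,1.48,\,-0.600)$&$27$\\
Leptophobic $U(1)_R$~\cite{NNO}&$(0,0,0,1,-1)$&$(-0.20,\,1.20,\,-0.36,\,-0.331)$&$12.0$\\
Higgs only~\cite{Strumia}&$(0,0,0,0,0)$&$(-0.20,\,1.20,\,0.28,\,-0.331)$&$11.2$\\
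$U(1)_L$ of Sec.~\ref{sec:model}&$(\frac23,\frac23,0,0,0)$&$(1.33,\,1.00,\,0.47,\,0.002)$&$4.4$\\\hline
Lower bound, Eq.~\eqref{eq:floor}&any&&$3.1$\\\hline\hline
\end{tabular}
\caption{$Z$-pole $\chi^2$ at the central CDF mass. The SM, with no shift, has $\chi^2=1.5$. The light solution of Sec.~\ref{sec:blind} has the same $Z$ couplings as the SM.}
\label{tab:chi}
\end{table}

Two statements of Ref.~\cite{NNO} need revision.
First, the correction in that model is not purely oblique.
The right-handed quark charges reduce $\delta\ln\Gamma_{\rm had}$ from $1.47\Delta$ to $0.83\Delta$.
Second, the quoted range $20$--$31$~TeV for $m_{Z'}/g'$ does not follow from the formula $\alpha\,\Delta T=g'^2v^2/m_{Z'}^2$ given there, which agrees with our Eq.~\eqref{eq:Delta}.
Their interval $0.09\leq\Delta T\leq0.14$ corresponds to $7.4$--$9.3$~TeV.
From Eq.~\eqref{eq:data} we find
\begin{equation}
m_{Z'}/g'=6.3\mbox{--}7.2\ {\rm TeV}\quad({\rm CDF},\ 1\sigma),\qquad
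m_{Z'}/g'>12\ {\rm TeV}\quad({\rm average},\ 95\%\ {\rm CL}).
\end{equation}

\subsection{$Z'$ at colliders}

In the $U(1)_L$ model, the CDF mass requires $v_\varphi\simeq3.35$~TeV and $m_{Z'}/g_X\simeq10$~TeV.
The world average instead requires $m_{Z'}/g_X>18$~TeV.
Exchange of the $Z'$ generates a vector four-lepton interaction with scale $\Lambda=\sqrt{4\pi}\,m_{Z'}/g_X$, which is $36$~TeV at the CDF point.
The LEP~2 limits on this scale are below $25$~TeV for either sign~\cite{LEP2}, so the model is allowed by them.

At tree level the quarks couple to the $Z'$ only through the mixing angle $\xi\simeq\sqrt\Delta\,m_Z/m_{Z'}$.
For $m_{Z'}=3$~TeV and $g_X=0.3$, production in $q\bar q$ annihilation is suppressed by $\xi^2\simeq10^{-6}$ relative to a boson with the couplings of the $Z$.
The direct test of the model is thus lepton pair production at a future lepton collider.

\section{Summary and Conclusions}

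We have found the complete tree-level relation between the $W$ boson mass and the $Z$ couplings in abelian extensions of the SM with doublet and singlet VEVs.
Equation~\eqref{eq:master} holds for any number of $Z'$ bosons, with any charges, masses and mixings.
It shows that a shift of $m_W$ can be hidden from the $Z$ pole only if $\overline m^2=m_W^2+m_{W0}^2$, and we gave the exact solution that does so.

With one doublet and gauge invariant lepton Yukawa couplings, $m_W$ is fixed by Eq.~\eqref{eq:ratio}.
For family universal charges, LEP and SLD data then disfavor the CDF value at $2.8\sigma$, and at $3.3\sigma$ in the minimal class.
This extends the motivation of Ref.~\cite{NNO} for a nonstandard origin of lepton masses from $U(1)_R$ to all such models.
Leptophobic models escape this bound but remain in tension with $s^2_{\rm eff}$.
Gauged lepton number with a second doublet that carries it removes this tension, and comes within $1.3$ units of the smallest $\chi^2$ available to heavy abelian models.

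Our numerical results use four $Z$-pole observables and are not a full global fit.
We have not studied the muon $g-2$, the cosmology of the stable neutral fermion, or direct searches for the 114~GeV solution.
The relations of Sec.~II hold whichever measurement of $m_W$ is correct.
At a future $Z$ factory, Eq.~\eqref{eq:ratio} would test a whole class of models at once, and Eq.~\eqref{eq:mbar} would turn a resolved deviation into an upper bound on the lightest $Z'$ mass.

\end{document}
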